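\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\oH}{\overline{H}}

\title{Slices of the cube: the $L^p$-cohomology of the solvable groups
$\R^r\ltimes\R^n$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L^p$-cohomology of the groups $\R^r\ltimes\R^n$ with diagonal action is
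studied for arbitrary rank and arbitrary weights. For every degree and every
$1<p<\infty$, it is decided whether the cohomology vanishes and whether it is
Hausdorff. The answer is read from an affine slice of the unit cube. The reduced
cohomology is described by a finite complex for all but finitely many $p$. The
vanishing part extends to all completely solvable Lie groups.
\end{abstract}

\section{Introduction}

The $L^p$-cohomology of a Riemannian manifold is the obstruction to solving
$d\alpha=\omega$ within forms of class $L^p$. For Lie groups diffeomorphic to a
Euclidean space, it is a quasi-isometry invariant (see \cite{Gr} and the appendix
of \cite{BR23}), so that the exponents at which it changes are numerical
invariants of the large scale geometry. Its computation raises two questions.
The first one is to decide whether the exact forms make up a closed subspace,
that is, whether the cohomology is Hausdorff. The second one is to describe the
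largest Hausdorff quotient, called the reduced cohomology.

Degree one is well understood for connected Lie groups \cite{Pa07,CT}. In higher
degrees, most of what is known about solvable groups concerns rank one. For
negatively curved semidirect products, Pansu \cite{Pa99,Pa08} found ranges of
vanishing, of Hausdorff cohomology and of non-Hausdorff cohomology, and applied
them to curvature pinching; see also \cite{Se}. Gol'dshtein and Troyanov
\cite{GT} proved that the second cohomology of $\mathrm{Sol}$ does not vanish.
In higher rank, work on semisimple groups has been driven by Gromov's question on
vanishing below the rank, see \cite{BR20,BBBS}.

The basic solvable groups of higher rank are the products $\R^r\ltimes\R^n$ with
diagonal action. They include products of real hyperbolic spaces, many irreducible
groups of nonpositive curvature, and the higher rank analogues of $\mathrm{Sol}$.
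Bourdon and R\'emy \cite{BR23} treated the case where $p$ is large, the weights
span, and some element contracts $\R^n$: the cohomology is then nonzero in degree
$r$ and zero above. In \cite{BR25}, motivated by questions of Cornulier, they
found the critical exponent in degree $2$ for a one-parameter family of groups
$\R^2\ltimes\R^3$. To our knowledge, the problem of determining the cohomology in
all degrees and for all $p$ has remained open for every $r\ge2$.

The present article solves the vanishing and Hausdorffness problems for all these
groups, with no condition on the weights and no excluded value of $p$. Two tools
are combined.
\begin{itemize}
\item The first one is Pansu's method of integrating forms along a contracting
flow. In higher rank a single flow gives only partial information. We therefore
add one scale variable for each coordinate of $\R^n$. The complex then looks
locally like that of a product of weighted hyperbolic planes, whose weights form
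a vector $b\in\R^n$. Cohomology can only come from those $b$ which lie in a
certain slice of the unit cube. Conversely, the vertices and edges of this slice
produce non-Hausdorff cohomology.
\item The second one is hyperbolic Littlewood--Paley analysis, in which each
frequency variable is localized separately \cite{ST}. As shown in \cite{ACJRV}
for anisotropic Besov spaces, this one decomposition is suited to all diagonal
dilations at once. Here it makes each partial derivative on $\R^n$ invertible,
and reduces the de Rham complex to a finite Koszul complex.
\end{itemize}

Section~\ref{s:van} contains the main result, Theorem~\ref{th:main}, and a
vanishing theorem for all completely solvable groups. Section~\ref{s:red} deals
with reduced cohomology and gives examples. All proofs are gathered in
Section~\ref{s:proofs}.

\section{Vanishing and torsion of $L^p$-cohomology}\label{s:van}

We first recall the definitions, and then attach a polytope to each group and
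each exponent.

\subsection{De Rham $L^p$-cohomology}

Let $1<p<\infty$ and $p'=p/(p-1)$. On a Riemannian manifold $M$, let
$\Omega^k_p(M)$ be the Banach space of complex $k$-forms $\omega$ such that
$\omega$ and $d\omega$, taken in the sense of currents, belong to $L^p$.

\begin{definition}
The cohomology of the complex $\Omega^*_p(M)$ is denoted by $H^k_p(M)$. The
closure of $\{0\}$ in $H^k_p(M)$ is the \emph{torsion} $T^k_p(M)$. The quotient
$\oH{}^k_p(M)=H^k_p(M)/T^k_p(M)$ is the \emph{reduced cohomology}.
\end{definition}

Thus $H^k_p$ is Hausdorff if and only if $T^k_p=0$. Lie groups are given a
left-invariant metric, whose choice is irrelevant. We use Poincar\'e duality in
the following form (\cite{Pa08}, see also \cite[Section~1.3]{BR25}): if $M$ is
complete, oriented and of dimension $D$, then
\begin{equation}\label{e:dual}
\oH{}^k_p(M)^*\simeq\oH{}^{D-k}_{p'}(M),\qquad
T^k_p(M)=0\iff T^{D-k+1}_{p'}(M)=0 .
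\end{equation}

\subsection{Diagonal groups and slices of the cube}

Let $\fa=\R^r$ with $r\ge1$, and let $\varpi_1,\dots,\varpi_n\in\fa^*$ be
arbitrary linear forms, the \emph{weights}. The associated \emph{diagonal group}
is $G=\fa\ltimes\R^n$, where $t\in\fa$ multiplies the $i$-th coordinate by
$e^{-\varpi_i(t)}$. Its dimension is $D=r+n$, and it carries the left-invariant
metric
\[
|dt|^2+\sum_{i=1}^n e^{2\varpi_i(t)}dx_i^2 .
\]
We write $[n]=\{1,\dots,n\}$, $\varpi_I=\sum_{i\in I}\varpi_i$ and
$h=\varpi_{[n]}$.

\begin{definition}\label{d:slice}
The \emph{slice} of exponent $p$ is the polytope
\[
P_p=\Big\{b\in[0,1]^n:\ \sum_i b_i\varpi_i=h/p\Big\},
\]
which contains $(1/p,\dots,1/p)$. We set
\[
k_-(p)=\min_{b\in P_p}\#\{i:b_i\ne0\},\qquad
k_+(p)=r+\max_{b\in P_p}\#\{i:b_i=1\}.
\]
\end{definition}

The symmetry $b\mapsto(1-b_i)_i$ maps $P_p$ onto $P_{p'}$, so that
\begin{equation}\label{e:kdual}
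k_+(p)=D-k_-(p').
\end{equation}
We can now state the main result.

\begin{theorem}\label{th:main}
Let $G$ be a diagonal group and $1<p<\infty$.
\begin{enumerate}
\item If $k<k_-(p)$ or $k>k_+(p)$, then $H^k_p(G)=0$.
\item One has $T^k_p(G)\neq0$ if and only if $k_-(p)<k\le k_+(p)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is proved in Sections~\ref{s:p1} and~\ref{s:p3}. It decides
vanishing in every degree except $k_-(p)$, which is settled by
Corollary~\ref{c:all}.

In order to fix the degree and let $p$ vary, let $\sigma_m$ be the largest
$\sigma\in[0,1]$ such that $\sigma h=\sum b_i\varpi_i$ for some $b\in[0,1]^n$ with
at most $m$ nonzero coordinates. Scaling $b$ shows that $k_-(p)\le m$ if and only
if $1/p\le\sigma_m$. With \eqref{e:kdual}, this gives:

\begin{corollary}\label{c:int}
For $1\le k\le D$, the space $H^k_p(G)$ fails to be Hausdorff if and only if
\[
1-\sigma_{D-k}\ \le\ 1/p\ \le\ \sigma_{k-1}.
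\]
\end{corollary}

In each degree, this interval of exponents is a quasi-isometry invariant which
can be computed by linear programming. If $r=1$ and the weights are positive, the
condition says that $h/p$ lies between the sum of the $k-1$ smallest weights and
the sum of the $k-1$ largest ones. These are the bounds which appear in Pansu's
work \cite{Pa99,Pa08}, and we claim no priority in that case.

\subsection{Completely solvable groups}

Let $S\neq\{1\}$ be a simply connected Lie group which is completely solvable,
that is, whose Lie algebra $\fs$ has a complete flag of ideals. Put
$\fa=\fs/[\fs,\fs]$, and let $-\varpi_1,\dots,-\varpi_n\in\fa^*$ be the diagonal
entries of the adjoint action on $[\fs,\fs]$ in a triangular basis.
Definition~\ref{d:slice} then applies to $S$.

\begin{theorem}\label{th:solv}
For every $1<p<\infty$, one has $H^k_p(S)=0$ if $k<k_-(p)$ or $k>k_+(p)$, and
$H^{k_-(p)}_p(S)$ is Hausdorff.
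\end{theorem}

The proof is given in Section~\ref{s:p2}. The theorem applies for instance to the
Iwasawa groups $AN$, hence to symmetric spaces of noncompact type. It need not be
sharp for an individual group. However, by Theorem~\ref{th:main}, no criterion
which involves only the weights can give vanishing or Hausdorffness in a degree
$k_-(p)<k\le k_+(p)$.

\section{Reduced cohomology}\label{s:red}

We return to diagonal groups. Their reduced cohomology is governed by a finite
complex, which we now introduce.

\subsection{The Koszul complex of the weights}

Let $\Gamma\subset\fa^*$ be the closed convex cone generated by the weights, and
\[
\Delta_p=\{I\subset[n]:\ \varpi_I-h/p\in\inte\Gamma\}.
\]
This family is an \emph{up-set}: it is stable under passing to larger subsets.
Let $e_I$, $I\subset[n]$, be the standard basis of the exterior algebra of
$\mathbb C^n$. The $e_I$ with $I\in\Delta_p$ span a complex $C^*(\Delta_p)$,
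graded by $\#I$, with differential $(e_1+\dots+e_n)\wedge\cdot$. Its cohomology is
denoted by $H^*(\Delta_p)$.

\begin{definition}
The exponent $p$ is \emph{exceptional} if the weights span $\fa^*$ and
$\varpi_I-h/p\in\partial\Gamma$ for some $I\subset[n]$.
\end{definition}

If the weights span, then $h\in\inte\Gamma$, so that each $I$ gives at most one
such exponent. There are thus at most $2^n$ exceptional exponents. Let
$\mathcal E$ be the space of $f\in L^p(\R^n)$ whose Fourier transform has compact
support disjoint from the coordinate hyperplanes.

\begin{theorem}\label{th:red}
Assume that $p$ is not exceptional, or that $k=k_-(p)$. Then $\oH{}^k_p(G)$ has a
dense subspace which is linearly isomorphic to $\mathcal E\otimes H^k(\Delta_p)$.
In particular, it is zero if $H^k(\Delta_p)=0$, and infinite dimensional
otherwise.
\end{theorem}

Theorem~\ref{th:red} is proved in Section~\ref{s:p4}. Together with
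Theorem~\ref{th:main}, it yields a complete criterion.

\begin{corollary}\label{c:all}
For every $1<p<\infty$ and every $k$, one has $H^k_p(G)\ne0$ if and only if either
$k_-(p)<k\le k_+(p)$, or $k=k_-(p)$ and $H^k(\Delta_p)\neq0$.
\end{corollary}

\begin{remark}
By \eqref{e:dual}, the vanishing of $\oH{}^{k_+(p)}_p(G)$ is also decided for all
$p$. We do not determine the reduced cohomology when $p$ is exceptional and
$k_-(p)<k<k_+(p)$. In those cases $H^k_p(G)$ is nonzero and not Hausdorff.
\end{remark}

\subsection{Examples}

\begin{example}
The family $\R^2\ltimes\R^3$ of \cite{BR25} can be normalized by $\varpi_1=(1,0)$,
$\varpi_2=(1-c,c)$, $\varpi_3=(0,1)$, with $1/2\le c\le1$. One finds
$\sigma_2=1/(1+c)$ and $\sigma_3=1$, while $\sigma_1=1/3$ if $c=1/2$ and
$\sigma_1=0$ otherwise. The cohomology of $\Delta_p$ is a line in degree $3$ if
$p\le1+c$, a line in degree $2$ if $p>1+1/c$, and zero in between. Hence
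\begin{itemize}
\item $H^2_p(G)\ne0$ if and only if $p>1+1/c$ or $(c,p)=(1/2,3)$;
\item $H^3_p(G)\ne0$ if and only if $p\le1+1/c$;
\item $H^4_p(G)\ne0$ if and only if $c=1/2$ and $p\le3/2$;
\end{itemize}
and the other degrees vanish. For $p\notin\{3/2,\,3,\,1+1/c\}$, the first item is
Theorem~A of \cite{BR25}.
\end{example}

In general the reduced cohomology can be as complicated as a finite simplicial
complex. In particular, the set of degrees where it is nonzero can be any finite
set, up to a shift.

\begin{proposition}\label{p:univ}
Let $\Sigma$ be a finite simplicial complex which is not a simplex, and let
$p\ge3$. There is a diagonal group $\R^r\ltimes\R^n$ such that, for all $k$,
$\oH{}^k_p\ne0$ if and only if $\widetilde H_{k-r-1}(\Sigma;\mathbb C)\ne0$.
\end{proposition}

\section{Proofs}\label{s:proofs}

\subsection{Proof of the vanishing statements of Theorem~\ref{th:main}}\label{s:p1}

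\subsubsection{Weighted complexes and homotopy pairs}

Let $N\subset[n]$ and $\lambda\in\fa^*$. A form on $\fa\times\R^N$ is written
$\omega=\sum_{I\subset N}dx_I\wedge\omega_I$, where $\omega_I(t,x)$ takes its
values in the exterior algebra of $\fa^*$. We set
\[
\|\omega\|_{p,\lambda}^p=\sum_{I\subset N}\int
e^{p(\lambda-\varpi_I)(t)}|\omega_I|^p\,dt\,dx ,
\]
and denote by $\Omega_p(N,\lambda)$ the complex of forms such that
$\|\omega\|_{p,\lambda}+\|d\omega\|_{p,\lambda}<\infty$. The volume element of $G$
is $e^{h(t)}dt\,dx$, so that $\Omega_p(G)=\Omega_p([n],h/p)$. These are weighted
$L^p$ spaces on the complete manifold $\fa\ltimes\R^N$. Hence smooth compactly
supported forms are dense, and Stokes' formula holds between $\Omega_p(N,\lambda)$
and $\Omega_{p'}(N,\varpi_N-\lambda)$. Put
\[
\ell(N,\lambda)=\min\Big\{\#\supp b:\ b\in[0,1]^N,\ \sum b_i\varpi_i=\lambda\Big\},
\]
with $\min\emptyset=\infty$. Thus $k_-(p)=\ell([n],h/p)$.

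A \emph{homotopy pair} for such a complex is a pair $(B,A)$ of operators of
degrees $-1$ and $0$, bounded for the weighted $L^p$ norm, such that
\[
dB\omega+Bd\omega=\omega-A\omega
\]
whenever $\omega$ and $d\omega$ have finite norm. Then $B$ and $A$ preserve the
complex, and $dA=Ad$. Operator norms always refer to the weighted $L^p$ norm.
Averages of pairs are pairs, and the \emph{product} of $(B,A)$ and $(B',A')$ is
the pair $(B+AB',AA')$. By Cartan's formula, a vector field $V$ with flow
$\Phi_\sigma$ gives the pair
\begin{equation}\label{e:cartan}
\Big(-\int_0^T\Phi_\sigma^*\iota_V\,d\sigma,\ \Phi_T^*\Big),
\end{equation}
provided that these operators are bounded. These are the homotopies used in
\cite{Pa08}.

\begin{lemma}\label{l:pair}
If there is a homotopy pair with $\|A\|<1$ in degrees $<\ell$, then the cohomology
vanishes in degrees $<\ell$ and is Hausdorff in degree $\ell$.
\end{lemma}

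\begin{proof}
In degrees $<\ell$, the operator $1-A$ is invertible on closed forms, where it
coincides with $dB$. This gives the vanishing. Let $\alpha$ have degree $\ell-1$,
and let $\delta$ be its distance to the closed forms. For closed $z$, the form
$\alpha-z-dB(\alpha-z)$ equals $A(\alpha-z)+Bd\alpha$. Taking the infimum over $z$,
we get $\delta\le\|A\|\delta+\|B\|\|d\alpha\|$. Hence $d$ has closed range.
\end{proof}

The main step is the following.

\begin{proposition}\label{p:hom}
For every $\varepsilon>0$, the complex $\Omega_p(N,\lambda)$ has a homotopy pair
which commutes with the translations in $x$ and satisfies $\|A\|\le\varepsilon$ in
degrees $<\ell(N,\lambda)$.
\end{proposition}

With Lemma~\ref{l:pair}, it gives $H^k_p(G)=0$ for $k<k_-(p)$ and $T^k_p(G)=0$ for
$k\le k_-(p)$. Applying this to $p'$ and using \eqref{e:dual} and \eqref{e:kdual},
we get $H^k_p(G)=0$ for $k>k_+(p)$. This proves Point~1 of Theorem~\ref{th:main}
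and the ``only if'' part of Point~2.

\subsubsection{Proof of Proposition~\ref{p:hom}}

We may assume $N=[n]$, and we write $\ell=\ell(N,\lambda)$. Consider
$X=\fa\times\R^n\times\R^n$ with coordinates $(t,s,x)$, and put
$u_i=s_i-\varpi_i(t)$. A function $\phi(t,s)$ defines a norm on the forms on $X$,
\[
\|\omega\|_\phi^p=\sum_I\int e^{p(\phi-s_I)}|\omega_I|^p\,dt\,ds\,dx,
\qquad s_I=\sum_{i\in I}s_i,
\]
where $\omega_I$ now involves $dt$ and $ds$. We begin with the linear functions
\[
\phi_b=\lambda(t)+b\cdot u=\Big(\lambda-\sum b_i\varpi_i\Big)(t)+b\cdot s,
\qquad b\in\R^n .
\]
All operators below commute with the translations in $x$.

\begin{lemma}\label{l:lin}
There exist $c,C>0$ with the following property. For $T\ge1$ and $|b|\le n+1$,
there is a homotopy pair $(B_b,A_b)$ for $\|\cdot\|_{\phi_b}$ such that
$\|B_b\|+\|A_b\|\le C$, and $\|A_b\|\le Ce^{-cT}$ in degrees $<\ell$. Both
operators enlarge supports by at most $CT$ in the variable $u$.
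\end{lemma}

\begin{proof}
There is $c>0$ such that every $b$ with $|b|\le n+1$ satisfies one of the
following conditions:
\begin{enumerate}
\item[(i)] $|\lambda-\sum b_i\varpi_i|\ge c$;
\item[(ii)] $b_i\le-c$ or $b_i\ge1+c$ for some $i$;
\item[(iii)] $b_i\ge c$ for at least $\ell$ indices $i$.
\end{enumerate}
Otherwise, a limit of counterexamples as $c\to0$ would contradict the definition
of $\ell$.

In case (i), take for $V$ a unit vector of $\fa$ on which
$\lambda-\sum b_i\varpi_i$ is at least $c$. In case (ii), take
$V=\pm\partial_{s_i}$ with the sign of $b_i$; the weight of each component depends
on $s_i$ through $e^{b_is_i}$ or $e^{(b_i-1)s_i}$. In both cases
$\|\Phi_\sigma^*\|\le e^{-c\sigma}$ in all degrees, and \eqref{e:cartan} is the
required pair.

In case (iii), fix $i$ with $b_i\ge c$, and write $s,x$ for $s_i,x_i$. Decompose
\[
\omega=\omega_0+ds\wedge f+dx\wedge g+ds\wedge dx\wedge\omega_2,
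\]
where $\omega_0,f,g,\omega_2$ contain neither $ds$ nor $dx$. The four terms are
said to have $i$-degree $0,1,1,2$. Let $\tau_\sigma$ be the pull-back by
$s\mapsto s+\sigma$. It has norm at most $e^{-c\sigma}$ on forms which do not
contain $dx$. Thus $K\omega=-\int_0^T\tau_\sigma f\,d\sigma$ satisfies
$\|K\|\le C$. A direct computation gives, in the sense of currents,
\[
Q\omega:=\omega-dK\omega-Kd\omega
=\tau_T\omega_0+ds\wedge\tau_Tf+dx\wedge g+ds\wedge dx\wedge\omega_2
-dx\wedge\partial_xK\omega .
\]
Only the last term is unbounded, and we regularize it. Let
$\Psi_y(s,x)=(s,x+ye^{-s})$ be the flow of $e^{-s}\partial_x$. Choose
$\rho\in C_c^\infty(-1,1)$, nonnegative and of integral $1$. Averaging the pairs
\eqref{e:cartan} of this flow gives a pair $(B',S)$ with
$S=\int\rho(y)\Psi_y^*\,dy$. It is uniformly bounded, because
$\Psi_y^*dx=dx-ye^{-s}ds$ and $dx$ carries the weight $e^{-s}$. If $F$ contains
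neither $ds$ nor $dx$, an integration by parts in $y$ yields
\[
S(dx\wedge\partial_xF)=-\int\big(\rho'(y)e^{s}dx-(y\rho)'(y)\,ds\big)
\wedge\Psi_y^*F\,dy ,
\]
whose norm is at most $C\|F\|_{\phi_b}$. Therefore $(B'+SK,SQ)$ is a homotopy
pair, bounded independently of $T$ and $b$. The operator $SQ$ preserves the
$j$-degree for every $j$, and has norm at most $Ce^{-cT}$ in $i$-degree $0$.

Now take the product of these pairs over $\ell$ indices with $b_i\ge c$. A
component of total degree $<\ell$ has $i$-degree $0$ for one of these indices. The
lemma follows.
\end{proof}

We next glue these pairs. Put
\[
\psi(u)=(n+1)\sqrt{T^4+|u|^2},\qquad \phi=\lambda(t)-\psi(u).
\]
Then $|\nabla\psi|\le n+1$ and $|\nabla^2\psi|\le CT^{-2}$. For $\nu\in\mathbb Z^n$
let $b_\nu=-\nabla\psi(T\nu)$. On $\{|u-T\nu|\le CT\}$, the difference
$\phi-\phi_{b_\nu}$ is constant up to an error which is bounded independently of
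$T$ and $\nu$. Let $\chi_\nu=\chi(u/T-\nu)$ be a partition of unity, with
$\chi\in C_c^\infty(\R^n)$, and define
\[
B\omega=\sum_\nu B_{b_\nu}(\chi_\nu\omega),\qquad
A\omega=\sum_\nu\big(A_{b_\nu}(\chi_\nu\omega)+B_{b_\nu}(d\chi_\nu\wedge\omega)\big).
\]
The supports of the summands have bounded overlap, uniformly in $T$. Hence $(B,A)$
is a homotopy pair for $\|\cdot\|_\phi$, and $\|A\|\le C(e^{-cT}+1/T)$ in degrees
$<\ell$. Fix $T$ so that this is at most $1/2$.

It remains to return to $\fa\times\R^n$. In the coordinates $(t,u,x)$, the weight
of $dx_I$ is $e^{(\lambda-\varpi_I)(t)}e^{-\psi(u)-u_I}$. Since
$\psi(u)\ge(n+1)|u|$, the pull-back $\pi^*$ by $\pi(t,u,x)=(t,x)$ is bounded from
$\|\cdot\|_{p,\lambda}$ to $\|\cdot\|_\phi$. Let $R$ be the operator which discards
the terms containing some $du_i$ and averages the others in $u$ against a smooth
compactly supported probability density. It is bounded in the opposite direction,
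commutes with $d$, and satisfies $R\pi^*=1$. If $(B_m,A^m)$ is the $m$-th power of
$(B,A)$, then $(RB_m\pi^*,RA^m\pi^*)$ is a homotopy pair for $\Omega_p(N,\lambda)$.
In degrees $<\ell$ its second member has norm at most $2^{-m}\|R\|\|\pi^*\|$. It
suffices to take $m$ large. \qed

\subsection{Proof of Theorem~\ref{th:solv}}\label{s:p2}

We degenerate $S$ to the diagonal group $G$ with the same weights, and transfer
the homotopy by the usual averaging over F{\o}lner functions.

Choose a basis $X_1,\dots,X_r,Y_1,\dots,Y_n$ of $\fs$ such that the $Y_i$ span
$[\fs,\fs]$ and each $\operatorname{span}(Y_i,\dots,Y_n)$ is an ideal. Then
$[X_a,Y_i]+\varpi_i(X_a)Y_i$ is a combination of the $Y_l$ with $l>i$, and
$[Y_i,Y_j]$ is a combination of the $Y_l$ with $l>\max(i,j)$. Replace $Y_i$ by
$\eta^{-3^i}Y_i$. As $\eta\to0$, the structure constants in the new basis converge
to those of $G$.

Identify $S$ with $\R^D$ by exponential coordinates in this basis, and $G$ with
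$\R^D$ likewise. Let $g_\eta$ be the left-invariant metric for which the basis is
orthonormal, and $m_\eta$ the \emph{right} Haar measure with density $1$ at the
origin. Both are given by convergent power series in the structure constants.
They thus converge, uniformly on compact sets, to the metric $g_0$ and the right
Haar measure $m_0=dt\,dx$ of $G$.

Let $(B,A)$ be given by Proposition~\ref{p:hom} for $G$. Take a real
$f_0\in C_c^\infty(\fa\times\R^n)$ with $\int f_0^2=1$, and set
\[
f=(L^r\Lambda^n)^{-1/p}f_0(t/L,x/\Lambda),\qquad
\tilde f=(L^r\Lambda^n)^{-1/p'}f_0(t/L,x/\Lambda),
\]
where $L\ge1$ and $\Lambda$ is so large that $e^{-\varpi_i(t)}\le\Lambda/L$ on
their support. With respect to $g_0$ and $m_0$,
\[
\int f\tilde f=1,\qquad \|f\|_p+\|\tilde f\|_{p'}\le C,\qquad
\|df\|_p+\|d\tilde f\|_{p'}\le C/L,
\]
with $C$ independent of $L$. For $\eta$ small the same holds with respect to
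$g_\eta$ and $m_\eta$, after doubling $C$ and multiplying $\tilde f$ by a constant
close to $1$. Moreover, the $L^p$ norms defined by $g_\eta$ and $g_0$ are within a
factor $2$ on the support of $f$. The operators
\[
B'\omega=\tilde fB(f\omega),\qquad
A'\omega=\tilde fA(f\omega)+\tilde fB(df\wedge\omega)-d\tilde f\wedge B(f\omega)
\]
therefore act on $L^p$ forms on $S$, and $dB'+B'd=f\tilde f-A'$.

Conjugate them by the left translation by $g\in S$, and integrate with respect to
the left Haar measure $dg$ for which $\int F(g^{-1}y)\,dg=\int F\,dm_\eta$ for all
$y$. The function $f\tilde f$ becomes $1$. Each other term has the form
$\omega\mapsto\tilde v\wedge\Theta(v\wedge\omega)$, with $\Theta\in\{A,B\}$. Denote
translates by the index $g$. H\"older's inequality in $g$ gives
\[
\Big|\int\tilde v_g\wedge\Theta_g(v_g\wedge\omega)\,dg\Big|^p(y)
\le C\|\tilde v\|_{L^{p'}(m_\eta)}^p
\int 1_{g\supp f}(y)\,|\Theta_g(v_g\wedge\omega)|^p(y)\,dg .
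\]
Integrating in $y$, we find that the averaged term has norm at most
$C\|\tilde v\|_{L^{p'}(m_\eta)}\|\Theta\|\,\|v\|_{L^p(m_\eta)}$, where $\|\Theta\|$
is the norm on $G$ in the relevant degree. We obtain a homotopy pair on
$(S,g_\eta)$ whose second member has norm at most $C(\varepsilon+\|B\|/L)$ in
degrees $<k_-(p)$. This is less than $1$ if we choose $\varepsilon$ small, then $L$
large, then $\eta$ small. Lemma~\ref{l:pair}, \eqref{e:dual} and \eqref{e:kdual}
conclude the proof. \qed

\subsection{Proof of the non-vanishing of torsion in Theorem~\ref{th:main}}\label{s:p3}

We use the duality criterion of Pansu \cite{Pa08}; see also \cite{GT}. Say that
$(N,\lambda)$ is \emph{linked in degree $k$} if the ratio
\begin{equation}\label{e:link}
\frac{\|d\alpha\|_{p,\lambda}\ \|d\beta\|_{p',\varpi_N-\lambda}}
{\left|\int d\alpha\wedge\beta\right|},\qquad
\alpha\in\Omega_p^{k-1}(N,\lambda),\quad
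\beta\in\Omega_{p'}^{r+\#N-k}(N,\varpi_N-\lambda),
\end{equation}
with nonzero denominator, can be made arbitrarily small. If $([n],h/p)$ is linked
in degree $k$, then $T^k_p(G)\ne0$. Indeed, if $d$ had closed range, we could add a
closed form to $\alpha$ so that $\|\alpha\|\le C\|d\alpha\|$, and Stokes' formula
would bound \eqref{e:link} from below.

\begin{lemma}\label{l:loc}
Let $[n]=N\sqcup I\sqcup Z$. If $(N,\lambda-\varpi_I)$ is linked in degree $k$,
then $([n],\lambda)$ is linked in degree $k+\#I$.
\end{lemma}

\begin{proof}
By density we may take $\alpha,\beta$ smooth and compactly supported. Let $x'$
stand for the $m$ variables indexed by $I\cup Z$, and let
$\zeta\in C_c^\infty(\R^m)$ be real with $\int\zeta^2=1$. Put
\[
\alpha_\epsilon=\epsilon^{m/p}\zeta(\epsilon x')\,\alpha\wedge dx_I,\qquad
\beta_\epsilon=\epsilon^{m/p'}\zeta(\epsilon x')\,\beta\wedge dx_Z .
\]
Then $\int d\alpha_\epsilon\wedge\beta_\epsilon=\pm\int d\alpha\wedge\beta$. Since
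$t$ stays in a compact set, the derivatives of $\zeta$ contribute $O(\epsilon)$ to
the norms. Noting that $h-\lambda-\varpi_Z=\varpi_N-(\lambda-\varpi_I)$, we see
that, as $\epsilon\to0$, the ratio \eqref{e:link} for
$\alpha_\epsilon,\beta_\epsilon$ tends to a fixed multiple of that for
$\alpha,\beta$.
\end{proof}

Our test forms are products of forms of the type used in rank one in
\cite{Pa08,BR25}. Fix a smooth $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$, and real $f,g\in C_c^\infty(\R)$ with $\int fg'=1$. For $j\in\R^N$
and $m\in N$, set
\[
s_m=\varpi_m(t)-j_m,\quad y_m=e^{j_m}x_m,\quad
F_m=\chi(s_m)f(y_m),\quad G_m=\chi(s_m)g(y_m).
\]
These functions are supported in $\{s_m\ge0,\ |y_m|\le C\}$. Their differentials
have Riemannian norm at most $Ce^{-s_m}$, and
\begin{equation}\label{e:FG}
dF_m\wedge dG_m=(\chi\chi')(s_m)\,(fg'-f'g)(y_m)\,ds_m\wedge dy_m .
\end{equation}
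This $2$-form has integral $1$ over the $(s_m,y_m)$-plane. We write
$dF_N=\bigwedge_{m\in N}dF_m$, and similarly $dG_N$. If
$\lambda=\sum_Nb_m\varpi_m$, then
\begin{equation}\label{e:size}
e^{\lambda}|dF_N|\le Ce^{b\cdot j}e^{-(1-b)\cdot s},\qquad
e^{\varpi_N-\lambda}|dG_N|\le Ce^{(1-b)\cdot j}e^{-b\cdot s},
\end{equation}
where $1-b=(1-b_m)_{m\in N}$.

\begin{lemma}[Vertices]\label{l:vert}
Assume that the $\varpi_m$, $m\in N$, are linearly independent, and that
$\lambda=\sum_Nb_m\varpi_m$ with $0<b_m<1$. Then $(N,\lambda)$ is linked in every
degree $k$ with $\#N<k\le r$.
\end{lemma}

\begin{proof}
Take $j=0$, and complete the $s_m$ to linear coordinates $(s,z)$ on $\fa$, with
$z\in\R^q$ and $q=r-\#N$. Let $e=k-\#N\in[1,q]$. Choose smooth compactly supported
forms $\alpha_0,\beta_0$ on $\R^q$, of degrees $e-1$ and $q-e$, with
$\int d\alpha_0\wedge\beta_0=1$. Let $\alpha_L,\beta_L$ be their pull-backs by
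$z\mapsto z/L$, and put $\alpha=dF_N\wedge\alpha_L$, $\beta=dG_N\wedge\beta_L$. By
\eqref{e:size} these forms belong to the required spaces, and
\[
\|d\alpha\|_{p,\lambda}\le CL^{q/p-e},\qquad
\|d\beta\|_{p',\varpi_N-\lambda}\le CL^{q/p'-(q-e+1)} .
\]
The product is $O(1/L)$, while $\int d\alpha\wedge\beta=\pm1$ by \eqref{e:FG}.
\end{proof}

\begin{lemma}[Edges]\label{l:edge}
Assume that $\#N=r+1$, that the $\varpi_m$, $m\in N$, span $\fa^*$, and that
$\lambda=\sum v_m\varpi_m=\sum w_m\varpi_m$ with $v\in[0,1)^N$ and $w\in(0,1]^N$.
If $v_l=0$ and $w_i=1$ for some $l,i\in N$, then $(N,\lambda)$ is linked in degree
$r+1$.
\end{lemma}

\begin{proof}
Up to a scalar, $\kappa=w-v$ is the only linear relation between these weights,
and $\kappa_l,\kappa_i>0$. Hence $(s_m)_{m\ne l}$ and $(s_m)_{m\neq i}$ are both
systems of affine coordinates on $\fa$. The map $t\mapsto s$ parametrizes the
hyperplane $\kappa\cdot s=\gamma$, where $\gamma=-\kappa\cdot j$. We choose $j$ so
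that $\gamma\to+\infty$, and put
\[
\alpha=F_l\,dF_{N\setminus\{l\}},\qquad \beta=G_i\,dG_{N\setminus\{i\}} .
\]
These forms are supported where $s\ge0$ and $y$ is bounded. With constants
depending on $j$,
\[
e^\lambda|\alpha|\le C_j\exp\Big(-\sum_{m\ne l}(1-v_m)s_m\Big),\qquad
e^{\varpi_N-\lambda}|\beta|\le C_j\exp\Big(-\sum_{m\ne i}w_ms_m\Big).
\]
So $\alpha$ and $\beta$ have finite norm. Next, $d\alpha=\pm dF_N$ and
$d\beta=\pm dG_N$. Apply \eqref{e:size} with $b=(v+w)/2\in(0,1)^N$. The
integrations in $x$ produce the factor $e^{-\sum j_m}$, which cancels
$e^{b\cdot j}e^{(1-b)\cdot j}$. Thus, with $c,C>0$ independent of $j$,
\[
\|d\alpha\|_{p,\lambda}\|d\beta\|_{p',\varpi_N-\lambda}
\le C\|e^{-c|s|}\|_{L^p(dt)}\|e^{-c|s|}\|_{L^{p'}(dt)} .
\]
This tends to $0$, because the hyperplane goes to infinity. Finally,
\[
d\alpha\wedge\beta=\pm G_i\,dF_i\wedge\bigwedge_{m\ne i}(dF_m\wedge dG_m).
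\]
By \eqref{e:FG}, the last product contains all the $ds_m$ with $m\ne i$, and is
supported where these $s_m$ lie in $[0,1]$. There $s_i\ge1$ for large $\gamma$,
since $\kappa_i>0$. So $G_i\,dF_i=(gf')(y_i)\,dy_i$ on this support, and
$\int d\alpha\wedge\beta=\pm1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
For $b\in P_p$, let $I(b)$ and $N(b)$ be the sets of indices where $b_i=1$ and
where $0<b_i<1$. At a vertex $v$ of $P_p$, the weights indexed by $N(v)$ are
independent. So the interval of integers
\[
J(v)=\big[\#I(v)+\#N(v),\ \#I(v)+r\big]
\]
is not empty. Both extrema in Definition~\ref{d:slice} are attained at vertices,
since one can replace $b$ by a vertex of the smallest face which contains it.

Let $k_-(p)<k\le k_+(p)$. If some $J(v)$ contains both $k-1$ and $k$, then
Lemmas~\ref{l:vert} and~\ref{l:loc} give $T^k_p(G)\neq0$. Otherwise each vertex is
either \emph{low}, meaning $\max J(v)\le k-1$, or \emph{high}, meaning
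$\min J(v)\ge k$. A vertex which realizes $k_-(p)$ is low, and one which realizes
$k_+(p)$ is high. The graph of a polytope is connected, so some edge joins a low
vertex $v$ to a high vertex $w$.

Let $I=I(b)$ and $N=N(b)$, where $b$ is the midpoint of this edge. The relations
between the weights indexed by $N$ form a line, hence $\#N\le r+1$. Therefore
\[
\#I+r+1\le\#I(v)+r+1\le k\le\#\supp w\le\#I+\#N\le\#I+r+1 ,
\]
and equality holds throughout. It follows that $\#N=r+1$, that these weights span
$\fa^*$, and that $v_m<1$ and $w_m>0$ for $m\in N$. As $v$ and $w$ are the
endpoints of the edge, each of them has a coordinate in $N$ equal to $0$ or $1$.
Lemma~\ref{l:edge} thus applies to $(N,h/p-\varpi_I)$. By Lemma~\ref{l:loc}, there
is torsion in degree $r+1+\#I=k$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:red}}\label{s:p4}

We use the following classical observation (see \cite{Gr,Pa08}). Suppose that
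$v\in\fa\setminus\{0\}$ is annihilated by $\lambda$ and by the $\varpi_i$,
$i\in N$. The translations by $\sigma v$ are then isometries of
$\Omega_p(N,\lambda)$, homotopic to the identity by \eqref{e:cartan}, and they tend
weakly to $0$ as $\sigma\to\infty$. Hence every closed form is a weak limit of
exact forms, and the reduced cohomology vanishes.

If the weights do not span $\fa^*$, this applies to $G$, and $\Delta_p$ is empty,
so the theorem holds. From now on the weights span. We put $\lambda=h/p$,
$\mu_I=\varpi_I-\lambda$ and $\ell=k_-(p)$.

\subsubsection{Hyperbolic frequency localization}

For $J\ge1$, let $E_J$ be the space of $f\in L^p(\R^n)$ with spectrum in
$\{2^{-J}\le|\xi_i|\le2^J\text{ for all }i\}$. Thus $\mathcal E=\bigcup E_J$. Let
$\theta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\Pi_J$ be the Fourier
multiplier in $x$ with symbol
\[
\prod_{i=1}^n\big(\theta(2^{1-J}\xi_i)-\theta(2^J\xi_i)\big).
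\]
It is a finite sum of hyperbolic Littlewood--Paley blocks. These operators are
uniformly bounded on $L^p$, commute with $d$, and tend strongly to the identity.
Moreover $\Pi_J$ takes its values in $E_J$, and $\Pi_{J+1}$ is the identity on
$E_J$.

Fix $J$ and write $E=E_J$. For $N\subset[n]$, $\lambda'\in\fa^*$ and an open set
$V\subset\fa$, consider the sums $u=\sum_{I\subset N}e_I\wedge u_I$, where $u_I$ is
an $E$-valued form on $V$ and the $e_i$ anticommute with $dt$. Put
\[
\delta u=d_tu+\sum_{i\in N}e_i\wedge u .
\]
Let $K(N,\lambda';V)$ be the complex of those $u$ such that
$e^{\lambda'-\varpi_I}u_I\in L^p$ for all $I$, and such that $\delta u$ has the same
property.

Each $\partial_{x_i}$ is an automorphism of $E$. The map
$u\mapsto\sum dx_I\wedge(\prod_{i\in I}\partial_{x_i})u_I$ therefore identifies
$K(N,\lambda';\fa)$ with the forms of $\Omega_p(N,\lambda')$ which depend in an
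$L^p$ way on the parameters $x_i$, $i\notin N$, and have coefficients in $E$. In
particular, $K([n],\lambda;\fa)$ is the subcomplex $\Omega_J\subset\Omega_p(G)$ of
forms with coefficients in $E_J$. The operators of Proposition~\ref{p:hom} commute
with translations in $x$, so they preserve the condition on the spectrum. By
Lemma~\ref{l:pair}, the cohomology of $K(N,\lambda';\fa)$ vanishes below the degree
$\ell(N,\lambda')$, and is Hausdorff in that degree.

Let $U_N=\{t:\varpi_i(t)>-1\text{ for }i\in N\}$ and $U=U_{[n]}$. These are convex
neighbourhoods of $0$.

\begin{lemma}\label{l:res}
The restriction $K(N,\lambda';\fa)\to K(N,\lambda';U_N)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\chi_i=\chi(\varpi_i(t))$, with $\chi$ as in Section~\ref{s:p3}, and let
$\iota_i$ be the contraction dual to $e_i$. Then $\delta\iota_i+\iota_i\delta=1$,
and $\iota_i$ is bounded over $\{\varpi_i\le1\}$. So
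$\big((1-\chi_i)\iota_i,\ \chi_i+d\chi_i\wedge\iota_i\big)$ is a homotopy pair for
both complexes. Let $(B,A)$ be the product of these pairs over $i\in N$. The
operator $A$ acts pointwise in $t$, and vanishes outside
$\{\varpi_i\ge0,\ i\in N\}$. Followed by extension by zero, it is a homotopy
inverse of the restriction.
\end{proof}

\subsubsection{Reduction to a finite complex}

For $\mu\in\fa^*$, let $W(\mu)$ be the complex of $E$-valued forms $u$ on $U$ such
that $e^{-\mu}u$ and $e^{-\mu}d_tu$ belong to $L^p$.

\begin{lemma}\label{l:W}
If $\mu\notin\Gamma$, then $W(\mu)$ is acyclic. If $\mu\in\inte\Gamma$, its
cohomology consists of the constants $E$, in degree $0$.
\end{lemma}

\begin{proof}
If $\mu\notin\Gamma$, there is $v$ with $\varpi_i(v)\ge0$ for all $i$ and
$\mu(v)<0$. The translation by $\sigma v$, $\sigma\geq0$, maps $U$ into itself, and
its pull-back has norm at most $e^{\sigma\mu(v)}$. We conclude by \eqref{e:cartan}
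and Lemma~\ref{l:pair}.

If $\mu\in\inte\Gamma$, then $\mu$ is a combination of all the weights with
positive coefficients, so $\mu(t)\ge c|t|-C$ on $U$. The constants thus belong to
$W(\mu)$, and they are its closed $0$-forms. Let $\rho\in C_c^\infty(U)$ be a
probability density. For $u$ of degree $e\ge1$, consider the averaged Poincar\'e
operator of \cite{IL},
\[
\mathcal Pu(t)=\int\!\!\int_0^1\rho(z)\,\vartheta^{e-1}\iota_{t-z}u(y)\,
d\vartheta\,dz,\qquad y=z+\vartheta(t-z).
\]
It satisfies $d\mathcal Pu=u$ if $u$ is closed, so it suffices to prove that it is
bounded. Let $w=e^{-\mu}|u|$, extended by $0$. Since
$\mu(t)-\mu(y)=(1-\vartheta)(\mu(t)-\mu(z))$,
\[
e^{-\mu(t)}|\mathcal Pu(t)|\le C\int\!\!\int_0^1\rho(z)(1+|t|)\,
e^{-c(1-\vartheta)|t|}\,w(y)\,d\vartheta\,dz .
\]
The right-hand side is a positive operator applied to $w$. It is bounded on
$L^\infty$, because $\int_0^1(1+|t|)e^{-c(1-\vartheta)|t|}d\vartheta\le C$. It is
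also bounded on $L^1$. Indeed, for $\vartheta\le1/2$ the integral of $\rho(z)w(y)$
in $z$ is at most $C\|w\|_1$, and $(1+|t|)e^{-c|t|/2}$ is integrable. For
$\vartheta\ge1/2$, we take $y$ as a variable in place of $t$. The Jacobian is
bounded and $1+|t|$ is comparable to $1+|y|$, so the same integral in $\vartheta$
appears. Interpolation concludes the proof.
\end{proof}

Over $U$, the operators $e_i\wedge\cdot$ are bounded. Hence
$K([n],\lambda;U)=\bigoplus_Ie_I\wedge W(\mu_I)$ as a vector space. If a family
$\cA$ of subsets of $[n]$ is the difference of two up-sets, let $K[\cA]$ be the
subquotient complex $\bigoplus_{I\in\cA}e_I\wedge W(\mu_I)$. Filtering by $\#I$ and
using Lemma~\ref{l:W}, we get:
\begin{enumerate}
\item[(a)] $K[\cA]$ is acyclic if $\mu_I\notin\Gamma$ for all $I\in\cA$;
\item[(b)] the inclusion $E\otimes C^*(\Delta_p)\subset K[\Delta_p]$ induces an
isomorphism in cohomology.
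\end{enumerate}
Let $\overline\Delta=\{I:\mu_I\in\Gamma\}$. By (a), $K[\overline\Delta]$ has the
same cohomology as $K([n],\lambda;U)$. If $p$ is not exceptional, then
$\overline\Delta=\Delta_p$. For exceptional $p$ we need one more lemma.

\begin{lemma}\label{l:exc}
The cohomology of $K[\overline\Delta\setminus\Delta_p]$ vanishes in degrees
$\le\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of $v\ne0$ such that $\varpi_i(v)\ge0$ for all $i$. It
is stable under addition, since the weights span. For $v\in\mathcal V$ put
\[
\cB_v=\{I:\mu_I(v)=0\},\qquad \cA_v=\cB_v\cap\overline\Delta .
\]
Then $\overline\Delta\setminus\Delta_p$ is a finite union of families $\cA_v$, and
$\cA_v\cap\cA_{v'}=\cA_{v+v'}$. If $\cA$ and $\cA'$ are such unions, the
projections give an exact sequence
\[
0\to K[\cA\cup\cA']\to K[\cA]\oplus K[\cA']\to K[\cA\cap\cA']\to0 .
\]
By induction on the number of families, it suffices to treat a single $K[\cA_v]$.
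By (a), we may replace it by $K[\cB_v]$.

Let $N=\{i:\varpi_i(v)=0\}$. The complex $K[\cB_v]$ is a direct sum, over the sets
$I_0\subset[n]\setminus N$ with $\mu_{I_0}(v)=0$, of the complexes
$K(N,\lambda';U)$ shifted by $\#I_0$, where $\lambda'=\lambda-\varpi_{I_0}$.
Extending a vector of $[0,1]^N$ by $1$ on $I_0$ and by $0$ elsewhere shows that
$\ell(N,\lambda')+\#I_0\ge\ell$. So we must prove that $K(N,\lambda';U)$ has no
cohomology in degrees $\le\ell(N,\lambda')$.

This holds for $K(N,\lambda';\fa)$. Indeed, its cohomology vanishes below that
degree and is Hausdorff in that degree, and its reduced cohomology vanishes by the
observation at the beginning of Section~\ref{s:p4}, as $\lambda'(v)=0$. By
Lemma~\ref{l:res}, it also holds for $K(N,\lambda';U_N)$. Finally, let
\[
\zeta(t)=\min_{i\notin N}\frac{\varpi_i(t)+1}{\varpi_i(v)} .
\]
Then $U=U_N\cap\{\zeta>0\}$ and $\zeta(t+\sigma v)=\zeta(t)+\sigma$. The map
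$t\mapsto t-2\zeta(t)v$ is a bi-Lipschitz reflection of $U_N$ across $\{\zeta=0\}$,
which preserves $\lambda'$ and the $\varpi_i$, $i\in N$. Extension by this
reflection is a chain map, and a right inverse of the restriction from $U_N$ to
$U$. So the cohomology over $U$ is a direct summand of the cohomology over $U_N$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:red}]
Assume that $p$ is not exceptional or that $k=\ell$. By (a), (b) and
Lemmas~\ref{l:res} and~\ref{l:exc}, there is a continuous chain map
$E_J\otimes C^*(\Delta_p)\to\Omega_J$ which induces a bijection
\begin{equation}\label{e:iso}
E_J\otimes H^k(\Delta_p)\longrightarrow H^k(\Omega_J).
\end{equation}
These maps are compatible with the inclusions $E_J\subset E_{J+1}$. The closed
$k$-forms of $\Omega_J$ are thus the algebraic direct sum of two continuous images
of Banach spaces, one of which is the space of exact forms. By the open mapping
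theorem, the latter is closed.

Suppose that $\omega\in\Omega_J$ is a limit of forms $d\alpha_m$ with
$\alpha_m\in\Omega_p^{k-1}(G)$. Then
$\omega=\Pi_{J+1}\omega=\lim d\Pi_{J+1}\alpha_m$ is exact in $\Omega_{J+1}$. Hence
the maps \eqref{e:iso} define an injection of $\mathcal E\otimes H^k(\Delta_p)$ into
$\oH{}^k_p(G)$. Its image is dense, because every closed form $\omega$ is the limit
of the closed forms $\Pi_J\omega\in\Omega_J$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:univ}}

Let $\fa^*$ have a basis $(\epsilon_\tau)$ indexed by the minimal non-faces $\tau$
of $\Sigma$. Each of them has at least two vertices. Take the weight
$\sum_{\tau\ni i}\epsilon_\tau$ for each vertex $i$, and the weight
$L_\tau\epsilon_\tau$ for each $\tau$, where $L_\tau=p(\#\tau-\frac12)-\#\tau$. Then
$\Gamma$ is the positive orthant and $h/p=\sum(\#\tau-\frac12)\epsilon_\tau$.

Since $p\ge3$, we have $L_\tau>\#\tau-\frac12$. So $h/p-\varpi_I$ lies in
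$\inte\Gamma$ if $I$ is a face of $\Sigma$ (possibly empty), and outside $\Gamma$
otherwise. As $\varpi_{I^c}-h/p'=h/p-\varpi_I$, the exponent $p'$ is not
exceptional, and $\Delta_{p'}$ consists of the complements of the faces of
$\Sigma$. Passing to complements turns $C^*(\Delta_{p'})$ into the augmented chain
complex of $\Sigma$, whence
$H^{D-k}(\Delta_{p'})\simeq\widetilde H_{k-r-1}(\Sigma;\mathbb C)$. We conclude by
Theorem~\ref{th:red} and \eqref{e:dual}. \qed

\end{document}
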